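\documentclass[11pt,a4paper]{amsart}
\usepackage{a4wide}
\usepackage{amsfonts,amsthm,amsmath,amssymb}
\usepackage[shortlabels]{enumitem}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem*{thmA}{Main Theorem}
\newtheorem*{corA}{Corollary}

\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\supp}{supp}

\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\chat}{\widehat{\C}}
\newcommand{\bd}{\partial}
\newcommand{\fat}{\mathcal F}
\newcommand{\jul}{\mathcal J}
\newcommand{\sing}{\mathcal S}
\newcommand{\wt}{\widetilde}
\newcommand{\ol}{\overline}

\begin{document}

\title[A connectivity criterion for Julia sets]{Connectivity of Julia sets of meromorphic maps:\\ A criterion on arbitrary domains}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $f$ be a meromorphic map on an arbitrary open subset of the Riemann sphere, nowhere constant and nowhere equal to a M\"obius map of finite order. We prove that its Julia set is connected if and only if one Julia component contains all the weakly repelling fixed points and all the points where $f$ is undefined. If these points occupy $s\ge1$ components, then at most $s-1$ invariant Fatou components are multiply connected. Consequently, Newton's method for a meromorphic function $g$ on a simply connected plane domain has a connected Julia set exactly when the poles of $g$ lie in the Julia component of infinity. If $g$ has $k$ poles, at most $k$ invariant components are multiply connected, and this bound is sharp.
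\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Newton's method looks for the zeros of a function $g$ by iterating the \emph{Newton map}
\[
N_g:=\Id-\frac{g}{g'}.
\]
A basic question about its global behavior is whether the stable regions can have holes or, equivalently, whether the Julia set can be disconnected. For polynomials and entire functions the answer is no, and the reason is that all finite fixed points of $N_g$ are attracting. That reason disappears when $g$ has a pole, since poles of $g$ are repelling fixed points of $N_g$. The known theorems also leave out functions defined only on a part of the plane. In this paper we treat both situations, by means of a necessary and sufficient condition for connectivity which is valid for general meromorphic maps.

Let $\Omega\subset\chat$ be a non-empty open set. We call a meromorphic map $f:\Omega\to\chat$ \emph{admissible} if there is no component of $\Omega$ on which it is constant or equal to a M\"obius map of finite order (the identity included). Nothing is assumed about $\bd\Omega$ or the behavior of $f$ near it. The \emph{Fatou set} $\fat(f)$ consists of the points having a neighborhood on which all the iterates $f^n$ are defined and form a normal family. The \emph{Julia set} is $\jul(f)=\chat\setminus\fat(f)$. For rational maps, and for transcendental meromorphic maps on $\C$, these are the usual definitions \cite{bergweiler,milnor}. A Fatou component $U$ is \emph{invariant} if $f(U)\subset U$. A fixed point is \emph{weakly repelling} if its multiplier $\lambda$ satisfies $|\lambda|>1$ or $\lambda=1$. We set
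\[
\sing(f):=(\chat\setminus\Omega)\cup\{\text{weakly repelling fixed points of } f\},
\]
which is a compact subset of $\jul(f)$. An open set $V$ \emph{separates} a set $X$ if $X$ meets at least two components of $\chat\setminus V$.

Following work of Przytycki \cite{przytycki} and Tan Lei \cite{tanlei}, Shishikura \cite{shishikura} proved that a rational map with disconnected Julia set has weakly repelling fixed points in two different Julia components. This characterizes connectivity for rational maps, and settles the case of Newton's method for polynomials. For transcendental meromorphic maps on $\C$, the work of Bergweiler and Terglane \cite{berter}, Fagella, Jarque and Taix\'es \cite{FJT1,FJT2}, and Bara\'nski, Fagella, Jarque and Karpi\'nska \cite{bfjk} shows that a disconnected Julia set forces the existence of one weakly repelling fixed point. Hence $\jul(N_g)$ is connected for entire $g$, a result which the last four authors proved directly in \cite{unified}.

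The transcendental theorem of \cite{bfjk} gives only a sufficient condition for connectivity. It does not locate the fixed point, and so it says nothing about a map which has one. Our result gives the full characterization, for every domain of definition, together with a count.

\begin{thmA}
Let $f:\Omega\to\chat$ be an admissible meromorphic map.
\begin{enumerate}[\rm (a)]
\item $\jul(f)$ is connected if and only if $\sing(f)$ meets at most one component of $\jul(f)$.
\item More generally, if an open set $V\subset\fat(f)$ with $f(V)\subset V$ separates $\jul(f)$, then it separates $\sing(f)$.
\item If $f$ has $k\ge1$ distinct multiply connected invariant Fatou components, then $\sing(f)$ meets at least $k+1$ components of $\jul(f)$.
\end{enumerate}
\end{thmA}

For a transcendental meromorphic map on $\C$, part (a) says that the Julia set is disconnected exactly when some Jordan curve in the Fatou set surrounds a weakly repelling fixed point. The theorem applies equally to the maps meromorphic outside a small set studied in \cite{bdh}, and to maps with natural boundaries. Maps of finite order have to be excluded: for $f(z)=-z$ on $\chat\setminus\{1\}$ we have $\sing(f)=\{1\}$ and $\jul(f)=\{-1,1\}$.

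\begin{corA}[\bf Newton maps]
Let $g$ be a non-constant meromorphic function on a simply connected domain $\Omega\subset\C$, and consider $N_g:\Omega\to\chat$.
\begin{enumerate}[\rm (a)]
\item $\jul(N_g)$ is connected if and only if all the poles of $g$ lie in the component of $\jul(N_g)$ containing infinity. In particular, it is connected whenever $g$ is holomorphic.
\item If $g$ has exactly $k<\infty$ distinct poles, then at most $k$ invariant Fatou components of $N_g$ are multiply connected. For every $k\geq 1$ this bound is attained by a transcendental Newton map on $\C$.
\end{enumerate}
\end{corA}

The main theorem of \cite{unified} is the case of (a) in which $\Omega=\C$ and $g$ has no poles.

The proof does not use the connectivity theorems quoted above. From \cite{unified} we take the division into invariant and non-invariant components and two fixed point lemmas, one of which rests on a theorem of Buff \cite{buff}. The other lemma produces fixed points with unknown multipliers. In \cite{unified} these are automatically attracting, with unbounded basins. Here they may be indifferent, and we use them instead to find an invariant component of the Julia set. We then show that such a component contains a weakly repelling fixed point (Theorem~\ref{thm:julia}), by extending to admissible maps a straightening theorem proved by McMullen \cite{mcmullen} for rational maps.

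Section~\ref{sec:back} collects the tools, including Theorem~\ref{thm:julia}. The Main Theorem and the Corollary are proved in Section~\ref{sec:proof}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Background and preliminary results}\label{sec:back}

Throughout, $f:\Omega\to\chat$ is admissible, and we abbreviate $\fat(f),\jul(f),\sing(f)$ to $\fat,\jul,\sing$. The map $f$ is open and its fixed points are isolated in $\Omega$. A point $z\in\Omega$ lies in $\fat$ if and only if $f(z)$ does. Closures and boundaries are taken in $\chat$, and a continuum may be a single point.

A \emph{hole} of a set $X$ is a component of $\chat\setminus X$. The holes of a continuum are simply connected domains. The complement of a hole of a domain $U$ is a simply connected domain with boundary in $\bd U$. For a compact set $X\subset\C$ and a domain $U\subset\C$, we write $K(X)$ and $\wt U$ for the complements of their holes containing infinity. Thus $\wt U$ is the smallest simply connected domain in $\C$ containing $U$. It is exhausted by Jordan domains with boundary in $U$, and $K(X)\subset\wt U$ for every compact $X\subset\wt U$. A Fatou component $U\subset\C$ is multiply connected if and only if $\wt U$ meets $\jul$.

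We use the following elementary facts.
\begin{enumerate}[(T1)]
\item Two components of a compact set $X\subset\chat$ lie on different sides of some Jordan curve in $\chat\setminus X$.
\item Let $G$ be open, and let $H:\ol G\to\chat$ be continuous, and open on $G$. A connected set which misses $H(\bd G)$ is contained in $H(G)$ or disjoint from it. In particular, if $\infty\notin H(\bd G)$, then $K(H(\bd G))$ contains $H(\ol G)$ when $\infty\notin H(G)$, and contains $\chat\setminus H(G)$ when $\infty\in H(G)$.
\item Let $D\ne\chat$ be a simply connected domain and let $h$ be continuous near $\bd D$, with $h(\bd D)\subset D$. Then $h(\bd\Delta)\subset\Delta$ for all sufficiently large Jordan domains $\Delta\Subset D$.
\end{enumerate}

\subsection{Dynamics on Fatou components}

We first set aside a degenerate situation.

\begin{lem}[\bf Small Julia sets]\label{lem:small}
If $\jul$ has at most two points, then $\jul=\sing$.
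\end{lem}

\begin{proof}
If $\jul$ is a single point of $\Omega$, then $\Omega=\chat$, the map $f$ is M\"obius, and this point is its repelling or parabolic fixed point. If $\jul=\{0,\infty\}$, then $f$ is a self-map of $\C\setminus\{0\}$ with normal iterates. Such a map is not transcendental \cite{radstrom,bergweiler}, so $f(z)=cz^m$, and normality gives $m=\pm1$. As $c/z$ has order two, $f(z)=cz$. A fixed point of this map lying in $\jul\cap\Omega$ is repelling.
\end{proof}

In this situation the Main Theorem and Theorem~\ref{thm:julia} below are immediate. \emph{From now on we assume that $\jul$ has at least three points.} Then all Fatou components are hyperbolic. Moreover $\sing\neq\emptyset$, by Fatou's theorem that every rational map of degree at least two has a weakly repelling fixed point \cite[Corollary 12.7]{milnor}.

\begin{thm}[\bf Self-maps of hyperbolic domains {\cite[Theorem 5.2]{milnor}}]\label{thm:class}
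A holomorphic self-map $h$ of a hyperbolic domain $U$ is of one of the following types.
\begin{itemize}
\item Attracting: all orbits converge to an attracting fixed point in $U$.
\item Escaping: every orbit eventually leaves every compact subset of $U$.
\item Finite order: $h^q=\Id$ for some $q\ge1$.
\item Irrational rotation: $h$ is conformally conjugate to an irrational rotation of a disc, a punctured disc or an annulus.
\end{itemize}
\end{thm}

In the attracting case, the Schwarz--Pick Lemma gives $h(\ol B)\subset B$ for every hyperbolic ball $B$ centered at the fixed point. In the escaping case we use chains of hyperbolic balls along an orbit. The idea comes from the construction of absorbing domains in \cite{bfjk}, but we do not need absorption, and bounded radii suffice.

\begin{lem}[\bf Escaping chains]\label{lem:chain}
Let $h:U\to U$ be of escaping type. There is a continuum $L\subset\bd U$ with the following properties.
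\begin{enumerate}[\rm (a)]
\item If $h$ extends continuously to a point of $L$, then it fixes that point.
\item For every compact $Y\subset U$ there are domains $V_0\supset V_1\supset\cdots$ in $U$ such that
\[
Y\subset V_0,\qquad \ol{V_k}\setminus L\subset U,\qquad h(\ol{V_k}\setminus L)\subset V_{k+1},\qquad \bigcap_{k\ge0}\ol{V_k}=L.
\]
\end{enumerate}
\end{lem}

\begin{proof}
Fix $z_0\in U$ and let $L$ be the set of accumulation points of $z_n=h^n(z_0)$. Choose $r$ so that the hyperbolic ball of radius $r$ about $z_0$ contains $Y\cup\{z_1\}$. Let $B_n$ be the open hyperbolic ball of radius $r+1-2^{-n}$ about $z_n$. By the Schwarz--Pick Lemma, $z_{n+1}\in B_n$ and $h(\ol{B_n})\subset B_{n+1}$. The radii are bounded and $z_n\to\bd U$, so the spherical diameters of $B_n$ tend to zero \cite[Theorem 3.4]{milnor}. In particular the spherical distance from $z_n$ to $z_{n+1}$ tends to zero, which shows that $L$ is connected and proves (a). The sets $V_k=\bigcup_{n\ge k}B_n$ satisfy $\ol{V_k}=L\cup\bigcup_{n\ge k}\ol{B_n}$, and (b) follows.
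\end{proof}

\begin{lem}[\bf Snail Lemma {\cite[Lemma 16.2]{milnor}}]\label{lem:snail}
Let $h$ be holomorphic near a fixed point $\xi$. Suppose that a path $\eta:[0,\infty)\to\chat\setminus\{\xi\}$ tends to $\xi$ and satisfies $h(\eta(t))=\eta(t+1)$. Then $\xi$ is attracting or has multiplier $1$.
\end{lem}

\subsection{Images of boundaries and fixed points}

The first lemma is contained in \cite[Lemma 8]{unified}, where it is deduced from \cite[Theorem 2]{buff}.

\begin{lem}[\bf Boundary mapped outside]\label{lem:out}
Let $G$ be a finitely connected domain with $\ol G\subset\Omega$ and $\ol G\ne\chat$. If $f(\bd G)\cap\ol G=\emptyset$ and $f(G)\cap G\neq\emptyset$, then $G$ contains a weakly repelling fixed point of $f$.
\end{lem}

The second is \cite[Proposition 11]{unified}, with the case of an invariant boundary added.

\begin{lem}[\bf Boundary mapped inside]\label{lem:in}
Let $G\subset\C$ be a bounded simply connected domain with $\ol G\subset\Omega$. Suppose that $f(\bd G)\subset G$, or that $\bd G$ is a smooth Jordan curve which $f$ maps into itself without fixed points. If $f$ has $m$ poles in $G$, then it has $m+1$ fixed points in $G$, both counted with multiplicity.
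\end{lem}

\begin{proof}
By (T3) we may assume in both cases that $\bd G$ is a smooth Jordan curve without fixed points and that $f(\bd G)\subset\ol G$. Let $r_t$, $0\le t\le1$, be a homotopy from $\Id_{\ol G}$ to a constant, with $r_t(\ol G)\subset G$ for $t>0$. Then $z-r_t(f(z))$ never vanishes on $\bd G$, so $z-f(z)$ winds once around $0$ along $\bd G$. Apply the Argument Principle.
\end{proof}

\subsection{Invariant components of the Julia set}

The following theorem is our main tool. For rational $f$ the straightening statement is due to McMullen \cite{mcmullen}, and we follow his plan of redefining the map in the holes of the component. What has to be supplied is control of the periodic holes when $f$ is not globally defined and may have wandering or escaping Fatou components.

\begin{thm}[\bf Invariant Julia components]\label{thm:julia}
Let $C$ be a component of $\jul$ such that $C\subset\Omega$ and $f(C)\subset C$. Then $C$ contains a weakly repelling fixed point of $f$. If $C$ is not a point, there are a rational map $R$ of degree at least two and a quasiconformal homeomorphism $\phi$ of $\chat$ such that $\phi(C)=\jul(R)$ and $\phi\circ f=R\circ\phi$ near $C$.
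\end{thm}

A map is \emph{uniformly quasiregular} if its iterates are quasiregular with a common bound on the dilatation. We shall use Sullivan's Straightening Theorem: a uniformly quasiregular self-map of $\chat$ is quasiconformally conjugate to a rational map (see \cite[Chapter 5]{branner}).

Theorem~\ref{thm:julia} is clear if $C=\chat$. For the rest of this section we assume $C\ne\chat$ and choose the coordinate so that $\infty\in C$. The holes of $C$ are then simply connected domains in $\C$. No iterate of $f$ is the identity near a point of $C$, since such a point would lie in $\fat$.

\subsubsection{The holes of $C$}

\begin{lem}[\bf Action on holes]\label{lem:holes}
Let $D$ be a hole of $C$.
\begin{enumerate}[\rm (a)]
\item $D$ is exhausted by Jordan domains $\Delta\Subset D$ with $\bd\Delta\subset\fat$.
\item Outside some compact subset of $D$, the map $f$ is defined and takes values in a single hole $f_*D$ of $C$.
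\end{enumerate}
Moreover, if $C$ is not a point, there is a quasiregular map $F_0:\chat\to\chat$ which agrees with $f$ near $C$ and satisfies $F_0^{-1}(C)=C$.
\end{lem}

\begin{proof}
Being a component of the compact set $\jul$, the set $C$ has arbitrarily small open neighborhoods $O_0$ with $\bd O_0\subset\fat$. Hence it is a component of $\jul\cup Y$ for every closed Jordan disc $Y\subset D$, and (a) follows from (T1).

Take such an $O_0$ with $\ol{O_0}\subset\Omega$. The set $X=f^{-1}(C)\cap O_0\subset\jul$ is compact, and $f:X\to C$ is open with finite fibers. Every non-empty open and closed subset of $X$ is mapped onto $C$, so $X$ has finitely many components. One of them is $C$. Thus $C$ has an open neighborhood $O\subset\Omega$ with $f^{-1}(C)\cap O=C$. The compact set $D\setminus O$ lies in a closed Jordan disc $Y\subset D$. The set $f(D\setminus Y)$ is connected and misses $C$, which proves (b).

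Suppose that $C$ is not a point. Put $F_0=f$ on $C$ and on the holes contained in $O$. Only finitely many holes $D$ remain. In Riemann coordinates on $D$ and $f_*D$, the map $f$ becomes a holomorphic map from an annulus $\{r<|z|<1\}$ to $\D$ whose modulus tends to $1$ as $|z|\to1$. It extends across the unit circle by reflection. The extension preserves the two sides of the circle, so it has no critical points there. Near the circle it therefore equals $\chi^d$, where $d\ge1$ and $\chi$ is univalent and preserves the circle and its sides. Extend $\chi$ from a thin collar to a diffeomorphism of $\ol\D$, and let $F_0=\chi^d$ on $D$ in these coordinates.
\end{proof}

\begin{lem}[\bf Periodic holes]\label{lem:periodic}
Let $D$ be a hole of $C$ of period $p$ under $f_*$, and let $h=f^p$. Then at least one of the following holds.
\begin{enumerate}[\rm (i)]
\item Every compact subset of $D$ lies in a Jordan domain $\Delta\Subset D$ with $h(\bd\Delta)\subset\Delta$.
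\item Every compact subset of $D$ lies in a Jordan domain $\Delta\Subset D$ with invariant analytic boundary, such that $h$ is conformally conjugate to a rotation on a neighborhood of $D\setminus\Delta$.
\item There is a Fatou component $U$ with $\wt U=D$ and $h(U)\subset U$, on which $h^n$ converges locally uniformly to a fixed point $\xi\in C$ of $h$ with multiplier $1$.
\end{enumerate}
\end{lem}

\begin{proof}
Assume that (i) fails and fix $b\in D$. Choose a compact set $Y\subset D$ containing $b$, so large that $h$ is defined on $\ol D\setminus Y$, that $h(D\setminus Y)\subset D\setminus\{b\}$, and that no Jordan domain as in (i) contains $Y$. By Lemma~\ref{lem:holes}, we can exhaust $D$ by Jordan domains $\Delta_1\Subset\Delta_2\Subset\cdots$ containing $Y$, whose boundaries $\sigma_j$ lie in Fatou components $U_j\subset D$. Put $A_j=D\setminus\ol{\Delta_j}$. By Montel's Theorem and the continuity of $f,\dots,f^p$ on $\ol{A_1}$,
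\begin{equation}\label{eq:collar}
\text{if } h^n(A_j)\subset A_1 \text{ for all } n\ge0, \text{ then } A_j\subset U_j \text{ and } \wt{U_j}=D.
\end{equation}

We claim that there is a Fatou component $U$ with $h(U)\subset U$ and $\wt U=D$. Suppose first that $h(\sigma_j)\cap\sigma_j=\emptyset$ for some $j$. Then $h(\sigma_j)\subset A_j$, by the choice of $Y$. The connected set $\ol{\Delta_j}$ misses $h(\bd A_j)\subset h(\sigma_j)\cup C$ and contains $b\notin h(A_j)$. By (T2) we get $h(A_j)\subset A_j$, and \eqref{eq:collar} shows that $U=U_j$ is as claimed.

Otherwise $h(U_j)\subset U_j$ for all $j$. If all the $U_j$ coincide, the claim is clear. So let $U_j\ne U_1$, in which case $U_j$ misses $\ol{\Delta_1}$. If $h^n(A_j)\subset A_1$, with $h^n$ defined on $\ol{A_j}$, then $h^{n+1}$ is defined on $\ol{A_j}$, maps $A_j$ into $D\setminus\{b\}$, and maps $\bd A_j$ into $U_j\cup C$. By (T2), $h^{n+1}(A_j)\subset A_1$. Induction and \eqref{eq:collar} prove the claim.

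We now apply Theorem~\ref{thm:class} to $h:U\to U$. The map is not of finite order, since by the Identity Theorem an iterate would then be the identity near the points of $\bd D\subset\bd U\cap C$. If it is an irrational rotation, then $D=\wt U$ is exhausted by the interiors of invariant analytic circles, and the region between two such circles lies in $U$. This gives (ii). It is not attracting: otherwise the domains $\wt B\Subset D$, for hyperbolic balls $B$ about the fixed point, would exhaust $D$ and satisfy $h(\bd\wt B)\subset\wt B$, which gives (i) by (T3).

There remains the escaping type. Let $L\subset\jul\cap\ol D$ be the continuum of Lemma~\ref{lem:chain}. Either $L\subset D$ or $L\subset C$. In the first case we can choose $V_0$ so that $\wt{V_0}$ contains $L$ and any given compact subset of $D$. Then $\wt{V_0}\Subset D$ and $h(\bd\wt{V_0})\subset h(\ol{V_0}\setminus L)\subset\wt{V_0}$, which again gives (i). Hence $L\subset C$. The points of $L$ are then fixed by $h$, and fixed points of $h$ in $C$ are isolated, so $L=\{\xi\}$ and $h^n\to\xi$ locally uniformly on $U$. Apply Lemma~\ref{lem:snail} to the forward images of a path in $U$ joining a point to its image. Since $\xi\in\jul$ is not attracting, (iii) holds.
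\end{proof}

\subsubsection{Surgery: Proof of Theorem~{\rm\ref{thm:julia}}}

\begin{lem}[\bf Surgery in a periodic hole]\label{lem:surgery}
Suppose that $C$ is not a point, let $D$ be a hole of period $p$, and put $H=F_0^p|_D$. There is a quasiconformal homeomorphism $\psi$ of $D$, equal to the identity outside a compact set, such that $T=\psi\circ H$ is uniformly quasiregular.
\end{lem}

\begin{proof}
The map $H:D\to D$ is proper, and it equals $h=f^p$ outside a compact set $M\subset D$. We follow the cases of Lemma~\ref{lem:periodic}.

In case (ii) take $\Delta\supset M$. Points of $D$ close to $\bd D$ have a single, simple preimage under $H$, so $H$ is a homeomorphism. Extend the linearizing coordinate from $\bd\Delta$ to a diffeomorphism of $\ol\Delta$ onto a round disc. Let $T$ be the corresponding rotation on $\Delta$, and $T=h$ on $D\setminus\Delta$. Then $T$ is uniformly quasiregular, and we take $\psi=T\circ H^{-1}$.

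In cases (i) and (iii) we shall find domains $P\subset\Delta\subset D$ and a diffeomorphism $\psi$ with compact support in $\Delta$ such that
\begin{equation}\label{eq:trap}
M\subset\Delta,\qquad H(\Delta)\subset\Delta,\qquad T(\Delta)\subset P,\qquad T \text{ is holomorphic on } P.
\end{equation}
This suffices. Indeed, if $T$ is not holomorphic near $z$, then $z\in M$ or $H(z)\in\supp\psi$. Either way $T(z)\in\Delta$, and so $T^n(z)\in P$ for all $n\ge2$. Each orbit thus contains at most two points near which $T$ is not holomorphic.

\smallskip
\emph{Case} (i). Take $\Delta\supset M$ as in (i). By (T2), $H(\ol\Delta)\subset\Delta$. Let $u:\Delta\to\D$ be a Riemann map vanishing at a point outside $M$, and let $P=\{|u|<\varepsilon\}$ be disjoint from $M$. Choose $\psi$ radial in the coordinate $u$, equal to $u\mapsto\varepsilon u$ near $H(\ol\Delta)$ and to the identity near $\bd\Delta$. Then \eqref{eq:trap} holds.

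\smallskip
\emph{Case} (iii). By the local theory of parabolic points \cite[\S10]{milnor}, there is an attracting petal in $U\setminus M$ with a conformal coordinate $w$ onto $\{\re w>-1\}$, such that $w\circ h=w+1$ and $z\to\xi$ as $w(z)\to\infty$. Every compact subset of $U$ is eventually mapped into $P=\{\re w>0\}$. For $c>-1$, the half-plane $\{\re w\ge c\}$ is smoothly and properly embedded in $D$. By the Schoenflies Theorem, the restriction of $w$ to this half-plane extends to a diffeomorphism onto $\C$ of any simply connected subdomain of $D$ which contains it.

Since $\wt U=D$, there is a continuum $Y\subset U$ meeting $P$ with $M\subset K(Y)$. Choose $m$ with $h^m(Y)\subset P$. For $0\le j\le m$ let $Y_j$ be the hyperbolic $(j+1)\varepsilon$-neighborhood of $h^j(Y)$ in $U$, where $\varepsilon$ is so small that $Y_m\subset P$. Then $h(\ol{Y_j})\subset Y_{j+1}$ for $j<m$, and
\[
V=P\cup Y_0\cup\dots\cup Y_{m-1}
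\]
is a domain with $\ol V\cap D\subset U$ and $h(\ol V\cap D)\subset V$. Put $\Delta=\wt V\supset M$ and $Z=(\ol\Delta\cap D)\setminus P$.

The set $Z$ is compact. To see this, extend $w$ from $\{\re w\ge0\}$ to a diffeomorphism $D\to\C$. In this coordinate $V$ lies in the union of the right half-plane and a disc about $0$. That union is simply connected, so it contains $\Delta$ as well.

Now $\bd Z\subset(\bd\Delta\cup\bd P)\cap D$ is contained in $\ol V\cap D$ and misses $M$. Applying (T2) to the interior of $Z$, we obtain
\[
H(Z)\subset K(h(\bd Z))\subset\Delta.
\]
Also $H(P)=\{\re w>1\}$, and hence $H(\Delta)\subset\Delta$.

Finally, extend $w$ from $\{\re w\ge1/2\}$ to a diffeomorphism $u=x+iy:\Delta\to\C$. Take $a\ge1$ with $|u|\le a$ on $H(Z)$. Let $\beta\ge0$ be a smooth function with compact support in $\{x<1\}$, equal to $1$ on $[-a,3/4]\times[-a,a]$. Let $\psi$ be the time $a+1$ map of the vector field $\beta\,\bd/\bd x$. Then $\psi(H(Z))\subset\{x\ge3/4\}\subset P$, and $\psi$ is the identity on $H(P)$. This proves \eqref{eq:trap}.
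\end{proof}

\begin{proof}[Proof of Theorem~{\rm\ref{thm:julia}}]
Suppose first that $C=\{\infty\}$, and apply Lemma~\ref{lem:periodic} to $D=\C$, with $p=1$. In case (i), Lemma~\ref{lem:out} for $G=\chat\setminus\ol\Delta$ gives a weakly repelling fixed point in every neighborhood of $\infty$. Fixed points are isolated, so $\infty$ is weakly repelling. Case (ii) would give $\infty\in\fat$. In case (iii) the multiplier at $\infty$ is $1$.

Now suppose that $C$ is not a point. The map $F_0$ sends each hole $D$ properly onto $f_*D$, and it is holomorphic on all but finitely many holes. In each cycle of holes containing one of these exceptions, select one hole and apply Lemma~\ref{lem:surgery}. Let $\Psi$ equal the resulting maps $\psi$ on the selected holes and the identity elsewhere, and put $F=\Psi\circ F_0$.

Then $F^{-1}(C)=C$ and $F=f$ near $C$, so $F$ too is holomorphic outside a compact subset of finitely many holes. An orbit visits each non-periodic hole at most once. On each selected hole the first return map is uniformly quasiregular, and on the cycles without a selected hole $F$ is holomorphic. Hence $F$ is uniformly quasiregular, and $R=\phi\circ F\circ\phi^{-1}$ is rational for some quasiconformal $\phi$.

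If the iterates of $F$ were equicontinuous near some $z\in C$, the orbit of a small neighborhood of $z$ would stay in the region where $F=f$, and we would have $z\in\fat$. Therefore $\phi(C)\subset\jul(R)$, and in particular $\deg R\ge2$. The complement of $\phi(C)$ is invariant, so $\phi(C)=\jul(R)$ by Montel's Theorem.

By Fatou's theorem, $R$ has a weakly repelling fixed point $\phi(\zeta)$, with $\zeta\in C$. The local inverse of $R$ at this point has an invariant path converging to it, as in Lemma~\ref{lem:snail}. By conjugacy, $f$ is injective near $\zeta$ and its local inverse has such a path too. Lemma~\ref{lem:snail} shows that $\zeta$ is weakly repelling for $f$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of the Main Theorem}\label{sec:proof}

The proof has two parts.
\begin{enumerate}[\rm (1)]
\item Multiply connected invariant components separate $\sing$, with the count required in part (c) (Theorem~\ref{thm:invariant}).
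\item The forward orbit of an arbitrary multiply connected component contains a component which separates $\sing$ (Theorem~\ref{thm:orbit}).
\end{enumerate}

\subsection{Invariant Fatou components}

\begin{thm}[\bf Invariant components separate $\sing$]\label{thm:invariant}
Let $U_1,\dots,U_k$, $k\ge1$, be distinct multiply connected invariant Fatou components. Then $\sing$ meets at least $k+1$ holes of $U_1\cup\dots\cup U_k$.
\end{thm}

We begin by finding a fixed point, with no information on its multiplier.

\begin{prop}[\bf A fixed point in a hole]\label{prop:fixed}
Let $U\subset\C$ be a multiply connected invariant Fatou component with $\wt U\subset\Omega$. Then $f$ has a fixed point in $\wt U\setminus U$.
\end{prop}

\begin{proof}
Suppose that it has none. Recall that $\wt U$ meets $\jul$. We go through the types in Theorem~\ref{thm:class}.

\smallskip
\emph{Case} (i): \emph{attracting type.}
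Let $B$ be a hyperbolic ball about the fixed point, so large that $G=\wt B$ meets $\jul$. We have $\ol G\subset\wt U$ and $f(\bd G)\subset G$. There is exactly one fixed point in $G$, and it is simple. By Lemma~\ref{lem:in}, $f$ has no poles in $G$. Hence $f(G)\subset G$ by (T2), and $G\subset\fat$ by Montel's Theorem, a contradiction.

\smallskip
\emph{Case} (ii): \emph{irrational rotation.}
Here $U$ is a punctured disc or an annulus, and contains no fixed point. Lemma~\ref{lem:in}, applied to the interior of an invariant circle, gives a fixed point in $\wt U$, a contradiction.

\smallskip
\emph{Case} (iii): \emph{escaping type.}
Now $\wt U$ contains no fixed points, so it misses the continuum $L$ of Lemma~\ref{lem:chain}. Consider any sequence $V_k$ given by that lemma. For $a\in\wt{V_k}\setminus\ol{V_k}$, let $G=G_k(a)$ be the hole of $\ol{V_k}$ containing $a$. It is simply connected and surrounded by a Jordan curve in $V_k$, so $\ol G\subset\wt U$ and $\bd G\subset\ol{V_k}\setminus L$. The open set $V_{k+1}$ misses $\ol G$. Lemmas~\ref{lem:chain} and~\ref{lem:out} therefore give
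\begin{equation}\label{eq:free}
f(\bd G)\subset V_{k+1}\qquad\text{and}\qquad f(G)\cap G=\emptyset.
\end{equation}

It follows that
\begin{equation}\label{eq:empty}
\bigcap_{k\ge0}\wt{V_k}=\emptyset.
\end{equation}
Indeed, let $a$ be in the intersection and fix $z_0\in U$. Take a continuum in $\wt U$ containing $a$, $z_0$ and $f(z_0)$. For large $k$ it misses $\ol{V_k}$, so it lies in $G_k(a)$, contrary to \eqref{eq:free}.

Suppose that $a\in\wt U$ is a pole of $f$. Then $a\notin U\cup L$, and we may choose $V_0$ with $a\in\wt{V_0}$. If $a\in\wt{V_k}$, then by \eqref{eq:free} the image of $G=G_k(a)$ contains $\infty$ but not $a$. By (T2), $a\in K(f(\bd G))\subset\wt{V_{k+1}}$. By induction this contradicts \eqref{eq:empty}.

So $f$ has no poles in $\wt U$, and $f(\wt U)\subset\wt U$ by (T2). Take a Jordan domain $\Delta$ meeting $\jul$ with $\bd\Delta\subset U$, and choose $V_0\supset\bd\Delta$. Then $f^k(\Delta)\subset K(f^k(\bd\Delta))\subset\wt{V_k}$. By \eqref{eq:empty}, the maps $f^k|_\Delta$ omit $0$, $1$ and $\infty$ for all large $k$. Hence $\Delta\subset\fat$, a contradiction.

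\smallskip
\emph{Case} (iv): \emph{finite order.}
Let $q$ be the order of $f|_U$. By admissibility, $q\ge2$. Taking components of regular sublevel sets of a smooth $f$-invariant exhaustion function, we exhaust $U$ by compact, connected, smoothly bounded sets $X$ with $f(X)=X$. By coning over the boundary curves, $f|_X$ extends to an orientation preserving homeomorphism $\tau$ of $\chat$ of order $q$. By Ker\'ekj\'art\'o's Theorem \cite{kolev}, such a homeomorphism is conjugate to a rotation. Consequently, the number of fixed points in $X$ plus the number of invariant boundary curves equals two, no fixed point lies on $\bd X$, and every non-invariant boundary curve has period $q$.

In particular $U$ contains at most two fixed points. They are simple, since a germ of finite order with multiplier $1$ is the identity. Take $X$ so large that it contains them and that the interior $G$ of $K(X)$ meets $\jul$. The bounded holes of $X$ contain no fixed points, so by Lemma~\ref{lem:in} their boundaries are not invariant. If $\bd G$ were invariant, then $G$ would contain just one fixed point, and thus no poles by Lemma~\ref{lem:in}. This would give $f(\ol G)\subset\ol G$ and $G\subset\fat$. Hence all the holes of $X$ have period $q$ under $\tau$.

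Let $Q$ be a bounded hole of $X$. Then $f$ maps $\bd Q$ homeomorphically onto $\bd\tau(Q)$, which misses $\ol Q$. By Lemma~\ref{lem:out}, $f(Q)\cap Q=\emptyset$. The valence of $f|_Q$ is constant on each side of $\bd\tau(Q)$, and the two values differ by one. It vanishes on the side containing $Q$, so $f:Q\to\tau(Q)$ is conformal.

If $Q_0$ is the unbounded hole, it follows that $f^{q-1}:\tau(Q_0)\to Q_0$ is conformal, and its inverse agrees with $f$ on $\bd Q_0$. Gluing this inverse to $f|_{K(X)}$, we get a homeomorphism of $\chat$ which is conformal off a smooth curve. It is therefore a M\"obius map, of order $q$, and it agrees with $f$ on $X$. This contradicts admissibility.
\end{proof}

Theorem~\ref{thm:julia} lets us pass from an arbitrary fixed point to a point of $\sing$.

\begin{prop}[\bf Holes with fixed points meet $\sing$]\label{prop:upgrade}
If a hole $Q$ of a Fatou component $U$ contains a fixed point of $f$, then $Q\cap\sing\ne\emptyset$.
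\end{prop}

\begin{proof}
A counterexample $Q$ is a compact subset of $\Omega$, so it contains finitely many fixed points. Choose a counterexample $(U,Q)$ with as few of them as possible, and let $\zeta\in Q$ be one. Every Julia or Fatou component which meets $Q$ is contained in $Q$. By Theorem~\ref{thm:julia}, no Julia component in $Q$ is mapped into itself. Hence $\zeta$ lies in an invariant Fatou component $U'\subset Q$.

If $U'$ were simply connected, $\bd U'$ would be a continuum in $\jul\cap Q$ with $f(\bd U')\subset\bd U'$, and its Julia component would be mapped into itself. So $U'$ is multiply connected. Choose the coordinate with $\infty\in U$. Since $\chat\setminus Q$ is connected, $\wt{U'}\subset Q$. By Proposition~\ref{prop:fixed}, some hole $Q'\subset Q$ of $U'$ contains a fixed point. As $\zeta\notin Q'$, this contradicts minimality.
\end{proof}

For the count we also need points of $\sing$ lying between invariant components.

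\begin{prop}[\bf Between invariant components]\label{prop:between}
Let $D_1,\dots,D_m$, $m\ge2$, be disjoint domains, each of which is the complement of a hole of an invariant Fatou component. Then $X=\chat\setminus\bigcup_jD_j$ meets $\sing$.
\end{prop}

\begin{proof}
Suppose not. Being an intersection of holes of Fatou components, $X$ contains every Julia component that it meets. Each $\bd D_j$ is a continuum in $X\cap\jul$, contained in the boundary of an invariant Fatou component which lies in $D_j$. Hence $f(\bd D_j)\subset\ol{D_j}$. If $f(\bd D_j)$ met $\bd D_j$, the Julia component of $\bd D_j$ would be mapped into itself, contrary to Theorem~\ref{thm:julia}. So $f(\bd D_j)\subset D_j$.

By (T3), there are Jordan domains $\Delta_j\Subset D_j$ which contain the compact sets $\sing\cap D_j$ and satisfy $f(\bd\Delta_j)\subset\Delta_j$. Let $G=\chat\setminus\bigcup_j\ol{\Delta_j}$. Then $\ol G\cap\sing=\emptyset$ and $f(\bd G)\cap\ol G=\emptyset$. The connected set $f(G)$ meets both $\Delta_1$ and $\Delta_2$, so it meets $G$. Lemma~\ref{lem:out} gives a point of $\sing$ in $G$, a contradiction.
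\end{proof}

\begin{proof}[Proof of Theorem~{\rm\ref{thm:invariant}}]
Choose the coordinate with $\infty\in\sing$. Each $U_i$ has a bounded hole $Q_i$ which meets $\sing$. This is obvious if $\wt{U_i}\not\subset\Omega$, and otherwise it follows from Propositions~\ref{prop:fixed} and~\ref{prop:upgrade}.

For $i\ne j$, either $\wt{U_i}\cap\wt{U_j}=\emptyset$, or $\wt{U_j}$ lies in a bounded hole of $U_i$, or the same holds with $i$ and $j$ exchanged. Put
\[
X_i=Q_i\setminus\bigcup\{\wt{U_j}:\wt{U_j}\subset Q_i\}.
\]
If the union is empty, $X_i=Q_i$ meets $\sing$. If not, $X_i$ meets $\sing$ by Proposition~\ref{prop:between}, applied to $\chat\setminus Q_i$ and the maximal sets in the union. Choose $s_i\in X_i\cap\sing$.

The component $U_i$ separates $s_i$ from $\infty$. Let $i\neq j$. If $Q_i\cap Q_j=\emptyset$, then $U_i$ separates $s_i$ from $s_j$. Otherwise we may assume that $\wt{U_j}\subset Q_i$. Then $s_i\notin\wt{U_j}$, so $U_j$ separates $s_i$ from $s_j$. Thus $\infty,s_1,\dots,s_k$ lie in different holes of $U_1\cup\dots\cup U_k$.
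\end{proof}

\subsection{Periodic, preperiodic and wandering components}

These are all handled by the same argument.

\begin{thm}[\bf Orbits of multiply connected components]\label{thm:orbit}
Let $U$ be a multiply connected Fatou component, and let $U_n$ be the Fatou component containing $f^n(U)$. Then $U_n$ separates $\sing$ for some $n\ge0$.
\end{thm}

\begin{proof}
Suppose not, and choose the coordinate with $\infty\in\sing$. Then $\wt{U_n}\cap\sing=\emptyset$ for every $n$. We first show that
\begin{equation}\label{eq:disjoint}
\text{if } U_n \text{ is multiply connected, then } f(\wt{U_n})\cap\wt{U_n}=\emptyset.
\end{equation}
By Theorem~\ref{thm:invariant}, such a $U_n$ is not invariant. Together with Proposition~\ref{prop:upgrade}, this shows that $\wt{U_n}$ contains no fixed points. Let $G\subset\C$ be a Jordan domain with $\bd G\subset U_n$. The connected set $f(\bd G)\subset U_{n+1}$ misses $\bd G$, and by Lemma~\ref{lem:in} it is not contained in $G$. So it misses $\ol G$, and Lemma~\ref{lem:out} gives $f(G)\cap G=\emptyset$. These domains exhaust $\wt{U_n}$, which proves \eqref{eq:disjoint}.

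Let $U_n$ be multiply connected, and suppose that one of these domains $G$ contains a pole of $f$. Then $f(G)$ contains $\infty$ and misses $G$, so by (T2)
\[
G\subset K(f(\bd G))\subset\wt{U_{n+1}}.
\]
The pole lies in $\jul$, so $U_{n+1}$ is multiply connected. But for $z\in G\cap U_n$, both $z$ and $f(z)$ lie in $\wt{U_{n+1}}$, contrary to \eqref{eq:disjoint}.

Hence $f$ has no poles in $\wt{U_n}$, and (T2) gives $f(\wt{U_n})\subset\wt{U_{n+1}}$. In particular $\wt{U_{n+1}}$ meets $\jul$, so $U_{n+1}$ is multiply connected. By induction, all the $U_n$ are multiply connected, and $f^n$ maps $\wt U$ into $\wt{U_n}$.

Choose $a,b\in U$ such that $a,f(a),b,f(b)$ are distinct. By \eqref{eq:disjoint}, each map $f^n|_{\wt U}$ omits $\infty$, one of $a,f(a)$, and one of $b,f(b)$. By Montel's Theorem the iterates on $\wt U$ form a union of four normal families. Thus $\wt U\subset\fat$, a contradiction.
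\end{proof}

\begin{proof}[Proof of the Main Theorem]
Every Julia component lies in a single hole of any union of Fatou components, so (c) follows from Theorem~\ref{thm:invariant}.

To prove (b), let $V\subset\fat(f)$ be open and non-empty with $f(V)\subset V$, and suppose that $\sing(f)$ lies in a single hole $X$ of $V$. The restriction $f_1$ of $f$ to $\chat\setminus X$ is admissible, and
\[
V\subset\fat(f_1)\subset\fat(f),\qquad \sing(f_1)=X.
\]
Since $X$ is connected, no Fatou component of $f_1$ separates it. By Theorem~\ref{thm:orbit} all these components are simply connected, so $\jul(f_1)$ is connected by (T1). This set contains $\jul(f)$ and misses $V$. Hence $V$ does not separate $\jul(f)$.

In (a) the condition is obviously necessary, and its sufficiency is (b) for $V=\fat(f)$.
\end{proof}

\subsection{Newton maps}

\begin{proof}[Proof of the Corollary]
The fixed points of $N_g$ in $\Omega$ are the zeros and the poles of $g$. If $g$ has order $m\ne0$ at such a point, with $m<0$ at a pole, the multiplier is $1-1/m$. So $\sing(N_g)$ consists of the poles of $g$ and the continuum $E=\chat\setminus\Omega$, which contains $\infty$. If $N_g$ is admissible, (a) and the bound in (b) follow from the Main Theorem.

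If $N_g$ is not admissible, it has no repelling fixed points, so $g$ has no poles and we must check that $\jul(N_g)$ is connected. For constant $N_g$ this set is $E$ or $\chat$. Otherwise $N_g$ is the restriction of a M\"obius map $\tau\neq\Id$ of finite order. The fixed points of $\tau$ lie in $E$, because $|1-1/m|\neq1$. Hence $\jul(N_g)=\bigcup_j\tau^{-j}(E)$ is connected.

To see that the bound is attained, let $k\ge1$, $t>1$ and $\varepsilon\ge0$, and consider
\[
g(z)=\frac{\exp(\varepsilon e^z)}{z}\prod_{j=1}^{2k-1}(z-t^j)^{2(-1)^{j+1}},\qquad z\in\C.
\]
This function has $k$ distinct poles, one of them at $0$, and $k$ distinct zeros $t^l$, $l=1,3,\dots,2k-1$. We have
\[
\frac{zg'(z)}{g(z)}=-1+\sum_{j=1}^{2k-1}\frac{2(-1)^{j+1}z}{z-t^j}+\varepsilon ze^z.
\]
First take $\varepsilon=0$. For $l$ odd and $z=t^lu$, this expression tends to $(u+1)/(u-1)$ as $t\to\infty$. Therefore
\[
t^{-l}N_g(t^lu)\longrightarrow\mu(u)=\frac{2u}{u+1}
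\]
locally uniformly in $\C\setminus\{0,-1\}$. In the coordinate $v=1/u$ the map $\mu$ is $v\mapsto(1+v)/2$. So the $\mu$-orbit of the continuum $Y=\{|u|=2\}\cup[1,2]$ stays in $\C\setminus\{0,-1\}$ and converges uniformly to the attracting fixed point $1$.

It follows that for large $t$ each continuum $t^lY$ lies in the immediate basin of the zero $t^l$. With $t$ fixed, this remains true for small $\varepsilon>0$, and then $N_g$ is transcendental. These $k$ immediate basins are distinct, and each of them separates the points $0,\infty\in\jul(N_g)$. Hence all of them are multiply connected.
\end{proof}

\end{document}
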